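# Lifetimes of Localized Excitations in High Dimensional β-Fermi-Pasta-Ulam-Tsingou Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of a localized nonlinear excitation (LNE) is determined as a function of amplitude in the infinite $d$-dimensional $\beta$-FPUT lattice, for large $d$. The LNE is started by displacing one particle, or the two ends of one bond, by an amount $\mathcal A$. We prove that there is a threshold at $\mathcal A\sqrt\beta=A_c\approx1.17$. Below it the lifetime is $T=\exp[d\,\Gamma+o(d)]$, where $\Gamma$ is an explicit function of $\mathcal A\sqrt\beta$, and the final collapse takes a vanishing fraction of $T$. Above it the lifetime is infinite, and the motion converges to an exact breather plus outgoing phonons. No rotating wave approximation or spectral hypothesis is used. The theorem does not cover the chain or the three dimensional lattice.

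## I. Introduction

A discrete anharmonic lattice can hold energy on a few particles for a very large number of oscillations [1,2]. The time for which such an LNE survives limits how fast the lattice can relax. An LNE is expected to last when its frequencies avoid the phonon band. This rule does not say whether a given initial condition produces a permanent excitation, or how long the excitation lives otherwise.

Fuller and Sen [3] studied these questions in the $\beta$-FPUT system. They excited one particle or one bond and timed the loss of a fixed fraction of the energy. Their simulations of a finite chain and a cubic lattice gave empirical laws for lifetime against amplitude, whose origin they left open. With absorbing ends their LNEs outlasted the simulations, and a rotating wave approximation suggested a minimum amplitude for localization.

Rigorous work has mostly concerned exactly periodic LNEs, or breathers. Their existence is known in weakly coupled networks [4] and in FPUT chains [5,6], and some FPUT breathers are known to be spectrally stable [7]. The closest results to ours are those of Bambusi. He proved exponentially long stability in weakly coupled networks [8]. He also proved asymptotic stability in a weakly coupled chain with an on-site potential whose anharmonic part vanishes to eighth order [9]. The $\beta$-FPUT lattice has no on-site potential and no adjustable weak coupling, and its phonon band reaches zero. Trapping thresholds for single-site data have been studied in the discrete nonlinear Schrödinger equation [10], which has a conserved norm that is absent here.

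Our goal is to prove a lifetime law, with matching upper and lower bounds, for the initial conditions of [3]. The small parameter is the inverse number of neighbors. From [9] we take the strategy of describing the oscillator by a phase and a frequency and comparing its surroundings with a clamped harmonic lattice. The decay mechanism is radiation damping, as in [11]. The Bessel function approach to dispersion is standard [12], as is the Gaussian limit of the density of states [13]. We know of no earlier theorem that gives the lifetime of these finite amplitude initial conditions in an infinite $\beta$-FPUT lattice.

## II. The Model

Each site $n\in\mathbb Z^d$ has a scalar displacement $x_n$ and $z=2d$ neighbors $m\sim n$. We absorb a factor $\sqrt\beta$ into the displacements and a factor $\sqrt z$ into time. Then

$$\ddot x_n=\frac1z\sum_{m\sim n}f(x_m-x_n),\qquad f(r)=r+r^3. \tag{1}$$

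The conserved energy is $H=\frac12\sum\dot x_n^2+\frac1z\sum_{\rm bonds}V(x_m-x_n)$, with $V(r)=r^2/2+r^4/4$. Solutions with data in $\ell^2$ exist for all time. The linear part of Eq. (1) is $\ddot x=-Lx$, where $L=1-P$ and $P$ averages over neighbors. Its spectrum is $[0,2]$, so the phonon band ends at frequency $\sqrt2$. We write $\|\cdot\|_p$ for the $\ell^p$ norm and $\|(x,\dot x)\|_{\mathcal E}^2=\|\dot x\|_2^2+\langle x,Lx\rangle$.

As in [3], there are two kinds of LNE.

- For *odd parity*, the excited set is $S=\{0\}$ and $\varphi=\delta_0$.
- For *even parity*, $S=\{0,e\}$ with $e=(1,0,\dots,0)$, and $\varphi=\delta_0-\delta_e$. In this case we work in the invariant class of states that change sign under $n_1\mapsto1-n_1$.

In both cases $x=q\varphi+w$, where $w$ vanishes on $S$. The energy of an excited particle is measured by $h=\dot q^2/2+V(q)$. We consider initial data in $\ell^2$ with

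$$h(0)=E,\qquad \|(w,\dot w)(0)\|_{\mathcal E}\le d^{-1/3}. \tag{2}$$

The displacements and velocity kicks of [3] are the case $w(0)=\dot w(0)=0$. For a displacement, $E=V(A)$ with $A=\mathcal A\sqrt\beta$. For $0<\mu<1$, the lifetime $T_\mu$ is the first time at which $h=\mu E$.

Let $\Omega(E)$ be the frequency of the oscillator $\ddot q+f(q)=0$ at energy $E=V(A)$:

$$\frac{\pi}{2\Omega}=\int_0^{\pi/2}\Big[1+\tfrac12A^2(1+\sin^2y)\Big]^{-1/2}dy .$$

Thus $\Omega'>0$, and $\Omega$ increases from $1$ to $\infty$. Define $E_c=V(A_c)$ by $\Omega(E_c)=\sqrt2$, which gives $A_c\approx1.17$. With $I_0$ the modified Bessel function, put

$$\Gamma(\sigma)=\sup_{s}\,[\,s\sigma-\log I_0(s)\,].$$

This function vanishes at $0$ and is continuous and strictly increasing on $[0,1)$.

**Theorem.** *Fix $E>0$ and either parity. The following statements hold uniformly over the data (2).*

*(a) If $E<E_c$, then for all $\mu,\mu'\in(0,1)$,*

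$$\lim_{d\to\infty}\frac{\log T_\mu}{d}=\Gamma\big(\Omega(E)^2-1\big),\qquad \lim_{d\to\infty}\frac{T_{\mu'}}{T_\mu}=1 .$$

*(b) If $E>E_c$, then $\sup_{t\ge0}|h(t)-E|\to0$ as $d\to\infty$. In particular, $T_\mu=\infty$ for large $d$. Moreover, for large $d$ there are*

- *a breather $x^b(\omega_\infty t)\in\ell^2$ of Eq. (1),*
- *a phase $\theta(t)$ with $\dot\theta\to\omega_\infty$, and*
- *a finite energy solution $w_+$ of the harmonic lattice with $S$ clamped,*

*such that*

$$\big\|(x,\dot x)(t)-\big(x^b,\omega_\infty\partial_\theta x^b\big)(\theta(t))-(w_+,\dot w_+)(t)\big\|_{\mathcal E}\to0\quad\text{as }t\to\infty .$$

Throughout the proof $d$ is large. Constants in $\lesssim$ and $\asymp$ are independent of $d$, of time and of the data. The symbol $o(1)$ refers to $d\to\infty$, with the same uniformity. Both may depend on $E$, on the cutoff $\mu$, and on two auxiliary parameters: a small $\eta>0$ and an integer $j\ge100$.

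We first separate the excited particles from their surroundings. Let $\Pi$ be the orthogonal projection onto $\varphi^\perp$, and let $L_0=\Pi L\Pi$ on $\varphi^\perp$. This operator describes the clamped lattice. There are at most $2z$ sites $n\notin S$ adjacent to $S$, and each has exactly one neighbor $n'\in S$. Set $\psi_n=\varphi_{n'}/z$ on these sites and $\psi_n=0$ elsewhere. Then $\psi=-\Pi L\varphi$ and $\|\psi\|_p\lesssim z^{1/p-1}$. Equation (1) becomes

$$\ddot q+f(q)=g(q,w),\qquad \ddot w+L_0w=F(q,w):=f(q)\psi+B(q,w), \tag{3}$$

where

$$g=\frac1z\sum_{m\sim0}\big[f(q)-f(q-x_m)\big],$$

$$B_n=\frac{(x_{n'}-w_n)^3-x_{n'}^3}{z}+\frac1z\sum_{m\sim n,\ m\notin S}(w_m-w_n)^3\qquad(n\notin S).$$

The first term of $B_n$ is present only next to $S$, and $B$ vanishes on $S$. We have $B(q,0)=0$ and $|g(q,0)|\lesssim1/z$. For bounded $q$, $\|w\|_\infty$ and $\|\tilde w\|_\infty$, Hölder's inequality gives

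$$\begin{aligned}
|g(q,w)-g(q,\tilde w)|&\lesssim z^{-1/p}\|w-\tilde w\|_p,\\
\|B(q,w)-B(q,\tilde w)\|_{3/2}&\lesssim\big(z^{-2/3}+\|w\|_3^2+\|\tilde w\|_3^2\big)\|w-\tilde w\|_3,\\
\|B(q,w)-B(q,\tilde w)\|_{1}&\lesssim\big(z^{-1/2}+\|w\|_2^2+\|\tilde w\|_2^2\big)\|w-\tilde w\|_2 .
\end{aligned} \tag{4}$$

Expanding the potential energy of the bonds that touch $S$ gives

$$H=|S|\,h+\tfrac12\|(w,\dot w)\|_{\mathcal E}^2+O\big(z^{-1}+z^{-1/3}\|w\|_3+\|w\|_3^4\big). \tag{5}$$

## III. The Phonon Background

We need to know how quickly phonons leave the LNE, and how many are available at its frequency. Let $\rho$ be the density of states of $L$. Let $R(\lambda)=(L-\lambda-i0)^{-1}$, understood entry by entry, and put $G=\langle\varphi,R\varphi\rangle/|S|$. Then $|\operatorname{Im}R_{nm}|\le\pi\rho$. For odd parity $G=R_{00}$, and for even parity $G=1+\lambda R_{00}$. Hence $\operatorname{Im}G$ equals $\pi\rho$ or $\pi\lambda\rho$.

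**Lemma 1.** *For $-1\le\lambda\le3$ and $k\le j+1$,*

$$|\partial_\lambda^kR_{nm}|\lesssim d^{(k+1)/2},\qquad |G|\asymp\frac{\sqrt d}{1+\sqrt d\,|\lambda-1|}. \tag{6}$$

*The operator $L_0$ has a spectral density matrix $\rho_0(\lambda)$, supported in $[0,2]$, with*

$$|\partial_\lambda^k(\rho_0)_{nm}|\lesssim d^{1+k/2},\qquad |(\rho_0)_{nm}|\lesssim d\,\rho. \tag{7}$$

*Uniformly for $\sigma$ in compact subsets of $(0,1)$,*

$$\rho(1+\sigma)\asymp\sqrt d\,e^{-d\Gamma(\sigma)}. \tag{8}$$

*Proof.* The kernel of $e^{itP}$ is $\prod_ai^{n_a}J_{n_a}(t/d)$. For all integers $n$,

$$|J_n(s)|\le(1+s^2/2)^{-1/6}.$$

For $|s|\le1$ this follows from the power series. For $|s|\ge1$ it follows from Landau's bound $|J_n(s)|\le0.79|s|^{-1/3}$ [14]. At $t=\sqrt d\,y$ the kernel is therefore at most $(1+y^2/2d)^{-d/6}$. For large $d$ this is bounded by a constant times any fixed inverse power of $1+|y|$. The formula

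$$R=i\int_0^\infty e^{it(\lambda-1)}e^{itP}dt$$

now gives the first bound in (6).

The same formula gives

$$G(1+\xi/\sqrt d)=\sqrt d\,G_d(\xi),\qquad G_d(\xi)=i\int_0^\infty e^{i\xi y}\gamma_d(y)\,dy .$$

Here $\gamma_d$ is $J_0^d$ or $J_0^d-iJ_1J_0^{d-1}$, according to parity, evaluated at $y/\sqrt d$. The functions $\gamma_d$ and $\gamma_d'$ converge to $e^{-y^2/4}$ and its derivative. They are dominated as above, because $|J_1(s)|\le|s|/2$.

One integration by parts shows that $(1+|\xi|)|G_d-G_\infty|\to0$ uniformly, and that $|\partial_\xi^kG_d|\lesssim(1+|\xi|)^{-1}$. The limit satisfies $\operatorname{Im}G_\infty=\sqrt\pi e^{-\xi^2}>0$, and $\xi G_\infty\to-1$ as $|\xi|\to\infty$. Thus $|G_d|\asymp(1+|\xi|)^{-1}$. This completes (6) and also gives $|\partial_\lambda^k(1/G)|\lesssim d^{k/2}$.

The resolvent of $L_0$, extended by zero on $\varphi$, is

$$R_0=R-\frac{(R\varphi)(R\varphi)^T}{|S|\,G}.$$

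Its entries extend continuously to the real axis, so $\rho_0=\operatorname{Im}R_0/\pi$. Leibniz's rule gives the first bound in (7). Every term of $\operatorname{Im}R_0$ contains an entry of $\operatorname{Im}R$ or the factor $\operatorname{Im}G$, which gives the second.

Finally, $\rho(1+\sigma)$ is the density of the mean of $d$ independent variables $\cos k$, with $k$ uniform. Choose $s$ with $I_0'(s)/I_0(s)=\sigma$. Fourier inversion gives the saddle point formula [15]

$$\rho(1+\sigma)=\frac d{2\pi}e^{-d\Gamma(\sigma)}\int_{\mathbb R}\Big[e^{-iy\sigma}\frac{I_0(s+iy)}{I_0(s)}\Big]^ddy .$$

The bracket has modulus below one for $y\ne0$ and is $O(|y|^{-1/2})$. Near zero it equals $1-cy^2+O(y^3)$ with $c>0$. Laplace's method shows that the integral is $\asymp d^{-1/2}$. ∎

To a frequency $\omega$ we attach the window $W(\omega)=[\omega^2-6\eta,\omega^2+6\eta]$. When the window lies in $(1,2)$, we put

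$$D(\omega)=e^{-d\,\Gamma(\omega^2-1-6\eta)}.$$

**Lemma 2.** *For $w\perp\varphi$ we have $\|w\|_3\lesssim\|L_0^{1/2}w\|_2$. For $\chi\in C^j[0,2]$ and $k=0,1,2$,*

$$\big\|e^{it\sqrt{L_0}}L_0^{-k/2}\chi(L_0)\big\|_{\ell^{3/2}\to\ell^3}\lesssim\|\chi\|_{C^j}K(t),\qquad \int K\,dt\lesssim d^{3/5}, \tag{9}$$

*where $K(t)=\min\{1,d^2(\sqrt d/|t|)^j\}^{1/6}$. If $\chi$ is supported in a window $W(\omega)$ that lies in a fixed compact subset of $(1,2)$, then*

$$\big\|e^{it\sqrt{L_0}}\chi(L_0)\big\|_{\ell^1\to\ell^\infty}\lesssim\|\chi\|_{C^j}\,d^5D(\omega)^{1-6/j}(1+|t|)^{-6}. \tag{10}$$

*Proof.* The heat kernel of $L$ is bounded by $[e^{-t/d}I_0(t/d)]^d\le(1+ct/d)^{-d/2}$. Interpolating with the $\ell^2$ bound and integrating in $t$ gives $\|L^{-1}\|_{\ell^{5/3}\to\ell^{5/2}}\lesssim1$. Hence

$$\|w\|_3\le\|w\|_{5/2}\lesssim\|L^{1/2}w\|_2=\|L_0^{1/2}w\|_2\qquad(w\perp\varphi).$$

By this inequality and its dual, the operator in (9) has norm $\lesssim\|\chi\|_\infty$ from $\ell^{5/3}$ to $\ell^{5/2}$.

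Its kernel is

$$\int_0^\infty e^{it\tau}\,2\tau^{3-k}\chi(\tau^2)\,\frac{\rho_0(\tau^2)}{\tau^2}\,d\tau .$$

By (7), we may integrate by parts $j$ times without boundary terms. This bounds the kernel by a constant times $\|\chi\|_{C^j}d^2(\sqrt d/|t|)^j$. Interpolation, with weight $1/6$ on this bound, gives (9). Also $\int K\lesssim d^{1/2+2/j}\le d^{3/5}$.

For $\chi$ supported in a window, (7) and (8) bound the kernel by a constant times $\|\chi\|_\infty d^{3/2}D(\omega)$. For $|t|\le1$ this proves (10). For $|t|\ge1$, take the geometric mean of the two kernel bounds, with weight $6/j$ on the decaying one. ∎

We say that a sequence $b$ has *size* $\delta$ if

$$b=\sum_i\chi_i(L_0)b_i\qquad\text{with}\qquad\sum_i\|\chi_i\|_{C^j}\|b_i\|_{3/2}\lesssim\delta .$$

By (9), propagating such a sequence for time $t$ gives $\ell^3$ norm $\lesssim\delta K(t)$.

## IV. LNE Emissions and Stability

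We now split the motion into a periodic profile and an emitted field. Fix a compact interval $\mathcal J\subset(1,\infty)$ of frequencies.

- In case (a), its interior contains $[\Omega(\mu E),\Omega(E)]$. We choose $\mathcal J$ and $\eta$ so that all its windows lie in a fixed compact subset of $(1,2)$.
- In case (b), it is a small neighborhood of $\Omega(E)$ whose windows all lie above $2$. We then set $D=0$.

Let $\zeta$ be a smooth function equal to one on $[-5\eta,5\eta]$ and supported in $[-6\eta,6\eta]$. Let $\mathcal W^p$ be the space of series $\sum_{l\ \rm odd}y_l\cos l\theta$, with norm $\sum_l\|y_l\|_p$. Let $Q_0(\theta,\omega)$ be the solution of $\omega^2\partial_\theta^2Q_0+f(Q_0)=0$ with minimal period $2\pi$ and a maximum at $\theta=0$.

**Lemma 3.** *There are $Q(\theta,\omega)$ and $Y(\theta,\omega)\in\mathcal W^2$, continuously differentiable in $\omega\in\mathcal J$, such that*

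$$\omega^2\partial_\theta^2Q+f(Q)=g(Q,Y),\qquad \omega^2\partial_\theta^2Y+L_0Y=F(Q,Y)-r(\omega)\cos\theta. \tag{11}$$

*Here $r=\zeta(L_0-\omega^2)F_1$, and $F_1$ is the first harmonic of $F(Q,Y)$. They have the following properties.*

1. *$Q-Q_0=O(1/z)$ and $\|Y\|_2\lesssim z^{-1/2}$. The same bounds hold after applying $\partial_\theta$, $\partial_\theta^2$, $\partial_\omega$ or $\partial_\omega\partial_\theta$.*
2. *Each of these four derivatives of $Y$ has size $z^{-1/3}$.*
3. *$F_1=c(\omega)\psi+\epsilon(\omega)$, where $c\asymp1$, $|c'|\lesssim1$ and $\sum_n\sup_\omega|\epsilon_n(\omega)|\lesssim1/z$.*

*Proof.* Solve the first equation of (11) together with

$$Y=\sum_{l\ \rm odd}\chi_l(L_0)F_l\cos l\theta,\qquad \chi_1=\frac{1-\zeta(\lambda-\omega^2)}{\lambda-\omega^2},\qquad \chi_l=\frac1{\lambda-l^2\omega^2}\quad(l\ge3),$$

where the $F_l$ are the harmonics of $F(Q,Y)$. This implies the second equation. The functions $\chi_l$ and $\partial_\omega\chi_l$ are $O(l^{-2})$ in $C^j[0,2]$.

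The operator $\omega^2\partial_\theta^2+f'(Q_0)$ is invertible on cosine series with odd harmonics. Indeed, its even null solution is obtained by varying the amplitude, and is not periodic because $\Omega'>0$.

The estimates (4) hold equally in the spaces $\mathcal W^p$. They show that the system is a contraction on the set where $Q-Q_0=O(1/z)$ and $\|Y\|_{\mathcal W^2}\lesssim z^{-1/2}$. Differentiating the fixed point equation in $\omega$ gives the same bounds for the $\omega$ derivatives. The factors $l^{-2}$ supply two $\theta$ derivatives. This proves 1.

The last line of (4), and the corresponding bound for the derivative, give

$$\|B(Q,Y)\|_{\mathcal W^1}+\|\partial_\omega B(Q,Y)\|_{\mathcal W^1}\lesssim1/z .$$

Therefore $F$ and $\partial_\omega F$ are $O(z^{-1/3})$ in $\mathcal W^{3/2}$, which proves 2.

For 3, let $c$ and $\epsilon$ be the first harmonics of $f(Q)$ and $B(Q,Y)$. The first harmonic of $f(Q_0)$ is positive, because $f(Q_0)$ has the sign of $\cos\theta$. The bound on $\epsilon$ follows by integrating $\|\partial_\omega\epsilon\|_1$ over $\mathcal J$. ∎

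The term $r$ is the part of the force that resonates with phonons. In case (b) it vanishes, and $x^b=Q\varphi+Y$ is an exact breather.

By Lemma 3, the relation $(q,\dot q)=(Q,\omega\partial_\theta Q)$ defines coordinates $\theta(t),\omega(t)$, with $\omega=\Omega(h)+O(1/z)$. The emitted field is

$$u=w-Y(\theta,\omega),\qquad v=\dot w-\omega\partial_\theta Y(\theta,\omega),\qquad a=\sqrt{L_0}\,u+iv .$$

We follow it through the two quantities

$$X(t)^2=\int_0^t\|u\|_3^2\,ds,\qquad Z(t)=\int_0^te^{is\sqrt{L_0}}\,r(\omega(s))\cos\theta(s)\,ds .$$

**Lemma 4.** *As long as $\omega(t)\in\mathcal J$,*

$$\|u(t)\|_3\lesssim d^{-1/3},\qquad X(t)\lesssim d^{-1/30}+\Big(\int_0^tD(\omega(s))^{6/5}ds\Big)^{1/2}. \tag{12}$$

*If also $X(t)\le1$, then*

$$|S|\,\big(E-h(t)\big)=\tfrac12\|Z(t)\|_2^2+o(1). \tag{13}$$

*Proof.* Assume temporarily that $\|u\|_3\le C_1d^{-1/3}$. Subtracting (11) from (3) shows that the vector

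$$\mathcal D(Q,\omega\partial_\theta Q),\qquad\text{where}\quad\mathcal D=(\dot\theta-\omega)\partial_\theta+\dot\omega\,\partial_\omega,$$

equals $(0,\,g(q,w)-g(q,Y))$. Hence, by (4),

$$|\dot\theta-\omega|+|\dot\omega|\lesssim d^{-1/3}\|u\|_3. \tag{14}$$

The same subtraction gives

$$\dot u=v+b_1,\qquad \dot v=-L_0u+b_2+r\cos\theta,$$

$$b_1=-\mathcal DY,\qquad b_2=B(q,w)-B(q,Y)-\mathcal D(\omega\partial_\theta Y).$$

By (4), (14) and Lemma 3, both $b_1$ and $b_2$ have size $d^{-2/3}\|u\|_3$. Duhamel's formula reads

$$a(t)=e^{-it\sqrt{L_0}}\big[a(0)+N(t)+iZ(t)\big],\qquad N(t)=\int_0^te^{is\sqrt{L_0}}\big(\sqrt{L_0}\,b_1+ib_2\big)ds. \tag{15}$$

We estimate the three contributions to $u=L_0^{-1/2}\operatorname{Re}a$.

The initial data satisfy $\|a(0)\|_2\lesssim d^{-1/3}$. By Lemma 2, their contribution $u^0$ obeys $\|u^0(t)\|_3\lesssim d^{-1/3}$. The $TT^*$ argument, using (9) with $k=2$, gives

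$$\|u^0\|_{L^2_t\ell^3}\lesssim d^{3/10-1/3}=d^{-1/30}.$$

The contribution of $N$ is bounded by (9) with $k=0,1$.

For $Z$, put $r_t=e^{it\sqrt{L_0}}L_0^{-1/2}r$. Since $\|F_1\|_1\lesssim1$, estimate (10) gives

$$\|r_t\|_2^2+(1+|t|)^6\|r_t\|_\infty\lesssim d^5D^{1-6/j}.$$

Now $\frac23(1-6/j)>\frac35$, and $D$ is exponentially small in $d$. Therefore

$$\|r_t\|_3\le\|r_t\|_2^{2/3}\|r_t\|_\infty^{1/3}\lesssim D^{3/5}(1+|t|)^{-2}.$$

Combining the three contributions,

$$\|u(t)\|_3\le\|u^0(t)\|_3+Cd^{-2/3}\!\int_0^t\!K(t-s)\|u(s)\|_3\,ds+C\!\int_0^t\!\frac{D(\omega(s))^{3/5}}{(1+t-s)^2}\,ds .$$

The middle term has gain $d^{-2/3}\int K\lesssim d^{-1/15}$. It can thus be absorbed in both $L^\infty_t$ and $L^2_t$. Only this term has a constant depending on $C_1$. For a large fixed $C_1$, continuity therefore justifies the temporary assumption, and (12) follows.

Next, expand the squared norm of an increment of $N$ as a double time integral and apply (9). This gives

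$$\|N(t_2)-N(t_1)\|_2^2\lesssim d^{3/5-4/3}\int_{t_1}^{t_2}\|u\|_3^2\,ds. \tag{16}$$

So $\|a\|_2=\|Z\|_2+o(1)$ while $X\le1$. Also $\|(w,\dot w)\|_{\mathcal E}=\|a\|_2+o(1)$ and $\|w\|_3=o(1)$. Conservation of $H$ in the form (5) now gives (13). ∎

**Proof of part (b).** Here $D=0$ and $Z=0$. By (12) we have $X=o(1)$, and then (13) gives $h=E+o(1)$. The frequency can never reach the boundary of $\mathcal J$, so these bounds hold for all time.

Now fix a large $d$ and let $t\to\infty$. By (15) and (16), there is $a_+\in\ell^2$ such that

$$a(t)-e^{-it\sqrt{L_0}}a_+\to0\quad\text{in }\ell^2 .$$

The second term defines the free wave $w_+$. Lemma 2, with approximation of $a_+$ by finitely supported sequences, gives $\|u(t)\|_3\to0$. Also $a(t)\to0$ weakly, since $L_0$ has absolutely continuous spectrum.

Let $H_b(\omega)$ be the energy of the breather of frequency $\omega$. Expand $H$ about the breather with parameters $\theta(t),\omega(t)$. The terms $\langle\omega\partial_\theta Y,v\rangle$ and $\langle L_0Y,u\rangle$ tend to zero, because $Y$ and $\partial_\theta Y$ range over compact subsets of $\ell^2$. Apart from $\frac12\|a\|_2^2$, all other corrections are $O(\|u\|_3)$. Hence

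$$H_b(\omega(t))\to H-\tfrac12\|a_+\|_2^2 .$$

By Lemma 3, $H_b'=|S|\,(\Omega^{-1})'+o(1)>0$, where $\Omega^{-1}$ is the inverse function. So $\omega(t)$ has a limit $\omega_\infty$, and (14) gives $\dot\theta\to\omega_\infty$. ∎

## V. Lifetimes within the Phonon Band

Below threshold, Eq. (13) reduces the lifetime to the growth of $Z$. The inner product of the integrands of $Z$ at times $s$ and $s'$ is, by (10), at most

$$Cd^5D(\omega(s))^{1-6/j}(1+|s-s'|)^{-6}$$

in absolute value. This has two consequences. First,

$$\|Z(t)\|_2^2\lesssim d^5\int_0^tD(\omega(s))^{1-6/j}ds. \tag{17}$$

Second, integrating over $s<t_1<s'$ shows that $\langle Z(t_1),Z(t_2)-Z(t_1)\rangle=o(1)$ for $t_1<t_2$. Together with (13), this gives

$$|S|\,\big(h(t_1)-h(t_2)\big)=\tfrac12\|Z(t_2)-Z(t_1)\|_2^2+o(1). \tag{18}$$

Thus the LNE can recover at most $o(1)$ of the energy it has emitted. The next lemma shows that it must keep emitting.

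**Lemma 5.** *Let $\eta$ be small and $\omega_*\in\mathcal J$. Suppose that $\omega(t)\in\mathcal J$ up to time $t_2$, and that $|\omega(t)^2-\omega_*^2|\le\eta$ on $[t_1,t_2]$. Suppose also that $T=t_2-t_1$ exceeds a certain constant. Then*

$$\|Z(t_2)-Z(t_1)\|_2^2\gtrsim T\,e^{-d\,\Gamma(\omega_*^2-1+4\eta)}.$$

*Proof.* We project onto the phonons that couple to $\psi$. Applying $\Pi$ to $(L-\lambda)R\varphi=\varphi$ gives $R_0\psi=\Pi R\varphi/G$. It follows that

$$\langle\psi,R_0\psi\rangle=|S|\,(\text{real constant}-\lambda-1/G).$$

On our windows $|G|\asymp1$, by (6). So the spectral density of $\psi$ is

$$\nu(\lambda)=\langle\psi,\rho_0\psi\rangle=\frac{|S|\operatorname{Im}G}{\pi|G|^2}\asymp\rho(\lambda).$$

The formula for $R_0\psi$ and (6) also give $\|\rho_0\psi\|_\infty\lesssim\sqrt d\,\rho$. Hence the sequence $\alpha(\lambda)=\rho_0\psi/\nu$ satisfies $\|\alpha\|_\infty\lesssim\sqrt d$.

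Let $\mathcal T=\{\tau>0:|\tau^2-\omega_*^2|\le4\eta\}$. For $\tau\in\mathcal T$ and $t\in[t_1,t_2]$ we have $\zeta(\tau^2-\omega(t)^2)=1$. Project $Z(t_2)-Z(t_1)$ onto the cyclic subspace generated by $\psi$, and keep only the frequencies in $\mathcal T$. The spectral theorem gives

$$\|Z(t_2)-Z(t_1)\|_2^2\ge\int_{\mathcal T}|\Phi(\tau)|^2\,\nu(\tau^2)\,2\tau\,d\tau, \tag{19}$$

$$\Phi(\tau)=\int_{t_1}^{t_2}e^{it\tau}\Big[c(\omega)+\sum_n\alpha_n(\tau^2)\epsilon_n(\omega)\Big]\cos\theta\,dt .$$

By the inequalities of Minkowski and Plancherel, and Lemma 3, the sum over $n$ contributes at most $C\sqrt d\,z^{-1}\sqrt T=o(1)\sqrt T$ to the norm of $\Phi$ in $L^2(\mathcal T)$.

For the main term, let $y(t)$ be $c(\omega)e^{-i\theta}$ multiplied by a cutoff. The cutoff vanishes outside $[t_1,t_2]$ and rises linearly to one within unit distance of each end. Inserting it changes the main term by $O(1)$ in $L^2$. Put $\hat y(\tau)=\int e^{it\tau}y\,dt$. By (12) and (14),

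$$\|(\partial_t+i\omega_*)y\|_{L^2}\le\big(\sup|\omega-\omega_*|+o(1)\big)\|y\|_{L^2}+C .$$

For small $\eta$ and large $d$, the bracket is at most one third of the distance from $\omega_*$ to $\mathbb R\setminus\mathcal T$. Plancherel's theorem then gives

$$\|\hat y\|_{L^2(\mathbb R\setminus\mathcal T)}\le\tfrac13\|\hat y\|_{L^2}+C .$$

The main term is $\frac12[\hat y(\tau)+\overline{\hat y(-\tau)}]$, and $-\mathcal T$ is disjoint from $\mathcal T$. Its norm on $\mathcal T$ is therefore at least $\frac16\|\hat y\|_{L^2}-C$. This is $\gtrsim\sqrt T$ once $T$ exceeds a constant. The lemma follows from (19), (8) and $\nu\asymp\rho$. ∎

**Proof of part (a).** Choose finitely many levels $E=E_0>E_1>\dots$, independent of $d$ and ending at $\mu E$. We require that the numbers $\sigma_k=\Omega(E_k)^2-1$ satisfy $\sigma_k-\sigma_{k+1}\le\eta/2$.

Stop the motion when $h=\mu E$, when $X=1$, or when $\omega$ reaches the boundary of $\mathcal J$. Let $t_k$ be the first time at which $h=E_k$, or the stopping time if that comes earlier.

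By (18), we have $E_{k+1}\le h\le E_k+o(1)$ on $[t_k,t_{k+1}]$. Hence $|\omega^2-1-\sigma_k|\le\eta$ there, and $\omega$ stays in the interior of $\mathcal J$. Equation (18) also bounds the increment of $Z$ by a constant. Lemma 5, applied to finite subintervals, then gives

$$t_{k+1}-t_k\lesssim e^{d\,\Gamma(\sigma_k+4\eta)}. \tag{20}$$

On the same interval, $D\le e^{-d\Gamma(\sigma_k-7\eta)}$. Up to the stopping time we therefore have

$$\int D^{6/5}ds\lesssim\sum_k\exp\Big\{d\Big[\Gamma(\sigma_k+4\eta)-\tfrac65\Gamma(\sigma_k-7\eta)\Big]\Big\}.$$

On the compact range in question, $\Gamma$ is uniformly continuous and bounded below by a positive constant. For small $\eta$ every exponent is negative, so (12) gives $X=o(1)$. The motion can thus stop only because $h=\mu E$. Summing (20) yields

$$T_\mu\lesssim e^{d\,\Gamma(\sigma_0+4\eta)}.$$

For the lower bound, (13) gives $\|Z(t_1)\|_2^2\gtrsim1$, since $E_0-E_1$ is a fixed positive number. By (17),

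$$T_\mu\ge t_1\gtrsim d^{-5}e^{d(1-6/j)\Gamma(\sigma_0-7\eta)}.$$

Letting first $d\to\infty$, and then $\eta\to0$ and $j\to\infty$, proves the lifetime law.

Finally, let $\mu<\mu'<1$ and include $\mu'E$ among the levels. Summing (20) over the later stages gives

$$T_\mu-T_{\mu'}\lesssim\exp\big[d\,\Gamma\big(\Omega(\mu'E)^2-1+4\eta\big)\big].$$

Since $\Gamma$ and $\Omega$ are strictly increasing, this is exponentially smaller than $T_{\mu'}$ for small $\eta$. ∎

## VI. Conclusion

In high dimension, the lifetime of an LNE is set by the density of phonons at its own frequency. Below $A_c$ that frequency lies in the exponentially thin tail of the band, and $T$ is the reciprocal of the density of states to exponential accuracy. As the LNE loses energy it moves toward denser parts of the band, so the breakdown is abrupt. The choice of energy cutoff, such as the 60%, 50% and 40% values used in [3], does not affect the lifetime to leading order.

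The exponent has simple limits. At small amplitude,

$$\Gamma\sim\tfrac9{16}\beta^2\mathcal A^4 .$$

As the amplitude rises to the threshold,

$$\Gamma\sim\tfrac12\log\frac1{A_c-\mathcal A\sqrt\beta}.$$

Above the threshold, the initial emissions leave the LNE and it settles onto a breather for all time. For odd parity this holds on an open set of initial data with no symmetry assumption.

The result has definite limits. The required dimension depends on the amplitude and has not been made explicit. The threshold value itself is not treated, and for the bond squeeze the perturbations must respect its reflection symmetry. We have not derived the fits that [3] reports for finite systems in one and three dimensions, where reflected phonons and a second LNE frequency come into play. A lifetime law in those dimensions would have to control these effects as well.
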